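# An elementary proof of the entropy formula for partially hyperbolic diffeomorphisms with one-dimensional centres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang and Zang proved that the topological entropy of a $C^1$ partially hyperbolic diffeomorphism with one-dimensional centre bundles equals its integrated volume growth. We give a short proof of their full theorem that uses no invariant measures, Lyapunov exponents or invariant manifolds. The tools are Fekete's lemma, linear algebra and multivariable calculus.

## 1. Introduction

Let $f$ be a $C^1$ diffeomorphism of a compact Riemannian manifold $M$ of dimension $m$, without boundary. Consider a $Df$-invariant splitting
$$TM=E^s\oplus E^1\oplus\dots\oplus E^l\oplus E^u .$$
For $0\le i\le l$ put
$$E^{\le i}=E^s\oplus E^1\oplus\dots\oplus E^i,\qquad E^{>i}=E^{i+1}\oplus\dots\oplus E^l\oplus E^u .$$
The splitting is *partially hyperbolic* if there are $C>0$ and $\lambda\in(0,1)$ such that the numbers
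$$\|Df^n_x|_{E^s}\|,\qquad \|(Df^n_x|_{E^u})^{-1}\|,\qquad \|Df^n_x|_{E^{\le i}}\|\cdot\|(Df^n_x|_{E^{>i}})^{-1}\|$$
are at most $C\lambda^n$ for all $x$, $i$ and $n\ge1$. Such a splitting is automatically continuous [BDV, Appendix B.1]. We allow $l=0$, $E^s=0$ and $E^u=0$. A linear map on the zero space has norm $0$ and determinant $1$.

Define
$$J_n(x)=\max_{V\subset T_xM}\big|\det Df^n_x|_V\big| ,$$
where $V$ runs over linear subspaces. Equivalently, $J_n(x)=\prod_j\max(1,\sigma_j)$, where the $\sigma_j$ are the singular values of $Df^n_x$.

**Theorem** (Yang–Zang [YZ, Theorem A]). *If $f$ has a partially hyperbolic splitting with $\dim E^1=\dots=\dim E^l=1$, then*
$$h_{\rm top}(f)=\lim_{n\to\infty}\frac1n\log\int_M J_n(x)\,dx .$$
*In particular, the limit exists.*

Excluding $V=0$ from the maximum would change the integral by at most a factor of $2$, since $\int_M|\det Df^n|=\int_M1$.

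### Previous results

Przytycki [P] bounded the entropy above by the growth rate of $\int J_n$ for $C^{1+\alpha}$ diffeomorphisms. Kozlovski [K] proved equality for $C^\infty$ maps. Kifer and Newhouse [KN] treated uniformly hyperbolic systems.

For $C^1$ diffeomorphisms with a dominated splitting, Saghin [Sa] and Guo, Liao, Sun and Yang [GLSY] bounded metric entropy in terms of volume growth and Lyapunov exponents. For $l=1$, Saghin deduced a formula for $h_{\rm top}(f)$ in terms of the upper unstable volume growth rates of $f$ and $f^{-1}$. Zang [Z1, Z2] has recently obtained related formulas for surface diffeomorphisms and for unstable entropy. There the upper bounds on entropy come from Pesin theory and from [Sa], respectively.

To my knowledge, the only previous proof of the full theorem is the one in [YZ].

### What is new

The contribution of this paper is the proof. It is organised around the *defect*
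$$\Delta_n(x)=\max_{0\le k\le n}\frac{J_k(x)\,J_{n-k}(f^kx)}{J_n(x)}\ \ge 1,$$
which measures how far $J$ is from being multiplicative along an orbit segment. There are two main steps.

* Orbit segments with small defect carry all the entropy (Lemma 2).
* On **every** Bowen ball, the integral of $J_n$ is bounded above by a constant and below in terms of the defect (Lemma 3). Both bounds come from one change of variables.

Lemma 3 also sharpens the local estimates of [YZ]. There the upper bound is $Ce^{\varepsilon n}$, and the lower bound is proved only at points typical for an ergodic measure. The two proofs compare as follows.

| Task | In [YZ] | Here |
|---|---|---|
| Find the subspace of largest growth | Oseledets' theorem and a uniform ergodic lemma on a Grassmann bundle | Make the splitting orthogonal |
| Find enough good orbit segments | Variational principle, Katok's entropy formula, ergodic theorem | Fekete's lemma |
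| Lower bound on a Bowen ball | A $C^1$ nonuniform stable manifold theorem and an induction on iterated discs over return times | One change of variables |
| Upper bound on a Bowen ball | A separate argument with cone fields, discs and distortion | The same change of variables |

Three ideas are borrowed. Summing local estimates over Bowen balls is the common scheme of [P, K, Sa, YZ]. Describing an orbit segment by its initial stable and final unstable coordinates goes back to Shilnikov [Sh]. The weighted covering numbers in Lemma 2 are the partition functions of subadditive thermodynamic formalism [F, CFH]. No result from these papers is used.

## 2. Notation and linear algebra

Write $x_k=f^kx$, and similarly for other points. Let
$$d_n(x,y)=\max_{0\le k\le n}d(x_k,y_k),\qquad B_n(x,\delta)=\{y: d_n(x,y)<\delta\}.$$
An *$(n,r)$-cover* of $X\subset M$ is a finite cover of $X$ by nonempty sets of $d_n$-diameter at most $r$. Let $N_n(X,r)$ be the least cardinality of such a cover. By the definition of topological entropy [BS, §2.5],
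$$h(r):=\lim_{n\to\infty}\frac1n\log N_n(M,r)\quad\text{increases to } h_{\rm top}(f)\text{ as } r\downarrow0 .$$

We make two normalisations.

First, choose a continuous inner product on $TM$ for which $E^s,E^1,\dots,E^l,E^u$ are mutually orthogonal. Scale it so that its norm is at least the Riemannian norm. From now on, norms, determinants and volume refer to this inner product. This changes $\int J_n$ by a factor bounded above and below independently of $n$. The distance $d$ and the map $\exp$ remain those of the original metric, so $d(x,y)\le|\exp_x^{-1}y|$ for nearby points.

With $L=\max J_1$, the chain rule gives
$$1\le J_n\le L^n,\qquad J_n(x)\le J_k(x)J_{n-k}(x_k). \tag{1}$$

Second, the chain rule also shows that $J_{n+1}/J_n$ is bounded above and below by positive constants. Since $h_{\rm top}(f^T)=T\,h_{\rm top}(f)$, it suffices to prove the theorem for one iterate $f^T$. Put
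$$\alpha_i(x)=\|Df_x|_{E^{\le i}}\|,\qquad \beta_i(x)=\|(Df_x|_{E^{>i}})^{-1}\| .$$
After replacing $f$ by a large iterate, we may assume that
$$\alpha_0\le1,\qquad \beta_l\le1,\qquad \alpha_i\beta_i\le\tfrac14\quad(0\le i\le l). \tag{2}$$

Let $J^i_n(x)=\big|\det Df^n_x|_{E^{>i}}\big|$. Then $J^i_n\le J_n$ and $J^i_n(x)=J^i_k(x)J^i_{n-k}(x_k)$. The next lemma is the only place where the hypothesis $\dim E^j=1$ is used.

**Lemma 1.** *For every $x$ and $n$ there is $i\in\{0,\dots,l\}$ with $J_n(x)=J^i_n(x)$. For this $i$ and all $0\le k\le n$,*
$$\prod_{0\le j<k}\alpha_i(x_j)\le\Delta_n(x),\qquad \prod_{k\le j<n}\beta_i(x_j)\le\Delta_n(x).$$

*Proof.* By orthogonality, the singular values of $Df^n_x$ are those of its restrictions to the summands. By (2), they increase from each summand to the next, they are at most $1$ on $E^s$, and they are at least $1$ on $E^u$. Each $E^j$ carries just one of them. So for some $i$ they are all at most $1$ on $E^{\le i}$ and all at least $1$ on $E^{>i}$. This gives $J_n(x)=J^i_n(x)$.

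If $i=0$, the first product is at most $1$. If $i>0$, then $\alpha_i=|\det Df|_{E^i}|$, so the first product equals $J^{i-1}_k(x)/J^i_k(x)$.

Likewise, if $i=l$, the second product is at most $1$. If $i<l$, then $\beta_i=|\det Df|_{E^{i+1}}|^{-1}$, so the second product equals $J^{i+1}_{n-k}(x_k)/J^i_{n-k}(x_k)$.

In all cases the two products are bounded, respectively, by
$$\frac{J_k(x)}{J^i_k(x)}\qquad\text{and}\qquad\frac{J_{n-k}(x_k)}{J^i_{n-k}(x_k)} .$$
Both ratios are at least $1$, and their product is $J_k(x)J_{n-k}(x_k)/J_n(x)\le\Delta_n(x)$. Hence each is at most $\Delta_n(x)$. ∎

## 3. Segments with small defect carry all the entropy

**Lemma 2.** *Let $\varepsilon,r>0$ and $G_n=\{x:\Delta_n(x)\le e^{\varepsilon n}\}$. Then*
$$\liminf_{n\to\infty}\frac1n\log N_n(G_n,r)\ge h(r).$$

*Proof.* Fix $t>0$. For $X\subset M$ define
$$Z_n(X)=\inf\Big\{\sum_{U\in\mathcal U}\ \sup_U\,(J_n)^t\ :\ \mathcal U\text{ is an $(n,r)$-cover of }X\Big\},$$
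and write $Z_n=Z_n(M)\ge1$. Clearly $Z_n(X\cup Y)\le Z_n(X)+Z_n(Y)$.

For $0\le k\le n$ and $\theta>0$, let
$$X_{k,\theta}=\{x: J_n(x)\le\theta\,J_k(x)J_{n-k}(x_k)\}.$$
Take a $(k,r)$-cover $\mathcal U$ and an $(n-k,r)$-cover $\mathcal U'$ of $M$. The nonempty sets $X_{k,\theta}\cap U\cap f^{-k}U'$, with $U\in\mathcal U$ and $U'\in\mathcal U'$, form an $(n,r)$-cover of $X_{k,\theta}$. On such a set, $J_n\le\theta\,\sup_UJ_k\,\sup_{U'}J_{n-k}$. Therefore
$$Z_n(X_{k,\theta})\le\theta^{\,t}Z_kZ_{n-k}. \tag{3}$$

We use (3) twice. For $\theta=1$ we have $X_{k,1}=M$ by (1), so $Z_n\le Z_kZ_{n-k}$. Fekete's lemma gives $\log Z_n=\gamma n+o(n)$ for some $\gamma\ge0$. Hence $\max_{k\le n}|\log Z_k-\gamma k|=o(n)$, and so
$$\sum_{k=0}^nZ_kZ_{n-k}= e^{o(n)}Z_n .$$

For $\theta=e^{-\varepsilon n}$, the sets $X_{0,\theta},\dots,X_{n,\theta}$ cover $M\setminus G_n$. So (3) gives
$$Z_n\le Z_n(G_n)+e^{-t\varepsilon n+o(n)}Z_n .$$
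For all large $n$ the last term is at most $Z_n/2$. Using $1\le J_n\le L^n$, we get
$$N_n(M,r)\le Z_n\le2Z_n(G_n)\le2L^{tn}N_n(G_n,r).$$
The lower limit in the statement is therefore at least $h(r)-t\log L$. Let $t\to0$. ∎

## 4. The integral over a Bowen ball

Let $\omega$ be the volume of the unit ball of $\mathbb R^m$.

**Lemma 3.** *Let $0<\varepsilon<1/2$. For every sufficiently small $\delta>0$, the following holds for all $x\in M$ and $n\ge1$:*
$$\frac\omega2\left(\frac{\delta}{2e^{\varepsilon n}\Delta_n(x)}\right)^{m}\ \le\ \int_{B_n(x,\delta)}J_n(y)\,dy\ \le\ 2(l+1)\,\omega .$$

*Proof.* Put $B=B_n(x,\delta)$. Fix $i\in\{0,\dots,l\}$ and write $E=E^{\le i}$ and $F=E^{>i}$. For $y$ near $x$, let $p_x(y)\in E_x$ and $q_x(y)\in F_x$ be the two components of $\exp_x^{-1}y$. Define a $C^1$ map on a neighbourhood of $\overline B$ by
$$\Phi(y)=\big(p_x(y),\ q_{x_n}(y_n)\big)\in E_x\times F_{x_n}\cong\mathbb R^m .$$
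It records the initial $E$-coordinate and the final $F$-coordinate of the orbit segment of $y$. Note that $\Phi(x)=0$. All smallness conditions on $\delta$ below are independent of $x$, $n$ and $i$.

**Step 1: the Jacobian of $\Phi$ is comparable to $J^i_n$.** Let $y\in B$, and let $A_E$ and $A_F$ be the restrictions of $Df^n_y$ to $E_y$ and $F_y$. With respect to $T_yM=E_y\oplus F_y$,
$$D\Phi_y=\begin{pmatrix}P&R\\ SA_E&QA_F\end{pmatrix}.$$
Here $P$ and $R$ are the restrictions of $(Dp_x)_y$ to $E_y$ and $F_y$. Similarly, $S$ and $Q$ are the restrictions of $(Dq_{x_n})_{y_n}$ to $E_{y_n}$ and $F_{y_n}$.

The derivative of $\exp_x^{-1}$ at $x$ is the identity, and the splitting and the inner product are continuous. So as $\delta\to0$, the singular values of $P$ and $Q$ tend to $1$, and the norms of $R$ and $S$ tend to $0$. By compactness, this convergence is uniform in $x$, $y$ and $n$.

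The block determinant formula gives
$$|\det D\Phi_y|=|\det A_F|\cdot|\det Q|\cdot\big|\det\big(P-RA_F^{-1}Q^{-1}SA_E\big)\big| .$$
By (2), $\|A_F^{-1}\|\,\|A_E\|\le1$, so the last two factors tend to $1$ uniformly. The first factor is $J^i_n(y)$. Thus, for small $\delta$,
$$\tfrac12J^i_n\le|\det D\Phi|\le2J^i_n\qquad\text{on }B. \tag{4}$$

**Step 2: $\Phi$ controls the whole orbit segment.** Let $y\ne z$ be points of $\overline B$. For $0\le k\le n$ put
$$v_k=\exp_{x_k}^{-1}y_k-\exp_{x_k}^{-1}z_k .$$
Let $a_k$ and $b_k$ be the norms of the $E$- and $F$-components of $v_k$, and let $w_k=\max(a_k,b_k)$. Then $0<|v_k|\le2w_k$.

Apply the mean value inequality to $f$ and $f^{-1}$ in exponential charts. Since their derivatives are uniformly continuous,
$$|v_{k+1}-Df_{x_k}v_k|\le\eta\,w_k,\qquad |v_k-(Df_{x_k})^{-1}v_{k+1}|\le\eta\,w_{k+1}\qquad(0\le k<n),$$
where $\eta=\eta(\delta)\to0$ as $\delta\to0$. Project the first inequality to $E$ and the second to $F$. For small $\delta$ we obtain
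$$a_{k+1}\le e^{\varepsilon}\alpha_i(x_k)\,w_k,\qquad b_k\le e^{\varepsilon}\beta_i(x_k)\,w_{k+1}. \tag{5}$$
The error $\eta$ can be absorbed because $\alpha_i$ and $\beta_i$ are bounded away from $0$. (If $E$ or $F$ is zero, the corresponding inequality is trivial.)

Multiply the two inequalities in (5). Since $\alpha_i\beta_i\le1/4$ and $e^{2\varepsilon}<4$, we get $a_{k+1}b_k<w_{k+1}w_k$. Consequently,
$$w_{k+1}=a_{k+1}\ \Longrightarrow\ w_k=a_k,\qquad\qquad w_k=b_k\ \Longrightarrow\ w_{k+1}=b_{k+1}.$$

Now fix $k$. If $w_k=a_k$, then $w_j=a_j$ for all $j\le k$, and we iterate the first inequality of (5) back to time $0$. If $w_k=b_k$, then $w_j=b_j$ for all $j\ge k$, and we iterate the second one up to time $n$. Since $a_0$ and $b_n$ are at most $|\Phi(y)-\Phi(z)|$, in either case
$$0<w_k\le e^{\varepsilon n}\max\Big\{\prod_{0\le j<k}\alpha_i(x_j),\ \prod_{k\le j<n}\beta_i(x_j)\Big\}\cdot|\Phi(y)-\Phi(z)| . \tag{6}$$

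**Step 3: change of variables.** By (6), $\Phi$ is injective on $B$. By (4) and the inverse function theorem, it is a diffeomorphism from $B$ onto an open set, and
$$\tfrac12\operatorname{vol}\Phi(B)\le\int_BJ^i_n\le2\operatorname{vol}\Phi(B). \tag{7}$$

For small $\delta$, the set $\Phi(B)$ lies in the unit ball. So $\int_BJ^i_n\le2\omega$ for each $i$. Lemma 1 gives $J_n\le\sum_iJ^i_n$, and the upper bound follows.

For the lower bound, take the index $i$ that Lemma 1 assigns to $x$ and $n$. If $y\in\overline B\setminus B$, then $d(x_k,y_k)=\delta$ for some $k$. Applying (6) with $z=x$, and then Lemma 1, gives
$$\delta\le|v_k|\le2w_k\le2e^{\varepsilon n}\Delta_n(x)\,|\Phi(y)| .$$
So $\Phi(\overline B\setminus B)$ misses the open ball $\Omega\subset\mathbb R^m$ with centre $0$ and radius $\delta/(2e^{\varepsilon n}\Delta_n(x))$. The set
$$\Omega\cap\Phi(B)=\Omega\cap\Phi(\overline B)$$
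is therefore both open and closed in $\Omega$, and it contains $0$. Hence $\Omega\subset\Phi(B)$. By (7),
$$\int_BJ_n\ge\int_BJ^i_n\ge\tfrac12\operatorname{vol}\Omega ,$$
which is the lower bound. ∎

## 5. Proof of the theorem

Put $I_n=\int_MJ_n$. Fix $0<\varepsilon<1/2$, and let $\delta$ be small enough for Lemma 3.

Each member of an $(n,\delta/2)$-cover lies in some ball $B_n(x,\delta)$. So Lemma 3 gives $I_n\le2(l+1)\,\omega\,N_n(M,\delta/2)$, and
$$\limsup_{n\to\infty}\frac1n\log I_n\le h(\delta/2)\le h_{\rm top}(f).$$

For the converse, let $G_n$ be as in Lemma 2. Choose a maximal set $\Sigma\subset G_n$ whose points are pairwise at $d_n$-distance at least $2\delta$. The balls $B_n(x,2\delta)$ with $x\in\Sigma$ cover $G_n$, so $\#\Sigma\ge N_n(G_n,4\delta)$. The balls $B_n(x,\delta)$ with $x\in\Sigma$ are disjoint, and $\Delta_n\le e^{\varepsilon n}$ at their centres. So Lemma 3 gives
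$$I_n\ge N_n(G_n,4\delta)\cdot\frac\omega2\Big(\frac\delta2\Big)^me^{-2m\varepsilon n}.$$
By Lemma 2,
$$\liminf_{n\to\infty}\frac1n\log I_n\ge h(4\delta)-2m\varepsilon .$$
Let $\delta\to0$ and then $\varepsilon\to0$. The lower limit is at least $h_{\rm top}(f)$, which completes the proof. ∎
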